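\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Existence of Kronecker structures]{Existence of Kronecker structures on Hilbert schemes of curves in a projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the degrees and genera of smooth curves in $\oP^n$ with $h^1(N(-1))=0$, i.e.\ of those carrying the Kronecker geometry of Bielawski and Peternell. The answer is complete for $n=3$, also for real curves, and for all $n\geq 6$. For $n=4,5$ finitely many cases remain undecided.
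\end{abstract}

\subjclass{14H50, 14C05, 53C26, 53C28}

\maketitle
\thispagestyle{empty}

Bielawski and Peternell \cite{BP} have found a natural integrable Kronecker structure on the manifold of curves $C\subset\oP^n$ of degree $d$ and genus $g$ which satisfy $h^1(N_C(-1))=0$ and some mild further conditions. On real space curves it is quaternionic, and it extends the pseudo-hyperk\"ahler geometry of \cite{Bi}. They leave open for which $(d,g,n)$ this manifold is nonempty. They record that it is so if $n=3$ and $4d\geq 3g+13$, or if $g=0$, and that $2d\geq (n-3)(g-1)$ is necessary.

Here we answer this question for smooth connected curves, for all but finitely many triples $(d,g,n)$. There are two numerical obstructions: Castelnuovo's bound for a curve whose hyperplane section is general, and the inequality $2d\geq (n-3)g+4$. In $\oP^3$ every genus up to the first bound occurs, and for real curves the only further condition is that $d+g$ be odd. For $n\geq 6$ the two conditions suffice with exactly six exceptions. In $\oP^4$ they suffice for $g\geq 470$, and in $\oP^5$ they suffice apart from seven pairs $(d,g)$ which we cannot decide.

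The vanishing of $h^1(N_C(-1))$ has been much studied. In $\oP^3$, examples with $g$ of order $d^{3/2}$ go back to Ellingsrud and Hirschowitz \cite{EH} and Perrin \cite{Pe}; see \cite{BEF} for a region of this shape without gaps and for further references. Larson \cite{L1} settled the case of Brill--Noether curves in $\oP^3$ and $\oP^4$. For larger $n$ the best sufficient conditions known to us are Larson's $(2n-3)d\geq (n-2)^2g+2n^2-3n+9$ \cite{L2} and Ballico's $2d\geq (n-3)g+n+11$, for $n\geq 8$ and odd $g$ \cite{Ba}. The case $d=g+n$ is essentially Stevens's work on canonical curves through general points \cite{St1,St2}, and four of our six exceptions are of this kind. We use that case, in the form given by Larson and Vogt \cite{LV}, as the start of an induction on $d$.

The first section contains the statements and the main tool, which lowers $h^1(N_C(-1))$ by two at the cost of raising the degree by one. Space curves are treated in the second section. In the third we find when the general nonspecial curve has the expected $h^1(N_C(-1))$, which settles $n\geq 6$. The last section deals with $\oP^4$ and $\oP^5$.

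\section{The twisted normal bundle}

We work over $\cx$ and assume $n\geq 3$. We write $\oP^n=\oP(W)$, $V=W^\ast$ and $x_+=\max(x,0)$. For a smooth point $p$ of a curve, $\hat p\in W$ is a vector representing $p$, and $T_p\subset W$ is the $2$-dimensional subspace defining the tangent line. The fibre of $N(-1)$ at $p$ is $W/T_p$.

\subsection{The range of existence}
Let $M_{d,g,n}^\circ$ be the open subscheme of the Hilbert scheme formed by smooth connected nondegenerate curves of degree $d$ and genus $g$ with $h^1(N_C(-1))=0$. According to \cite[\S3]{BP}, the multiplication $H^0(N_C(-1))\otimes V\to H^0(N_C)$ is a regular integrable $(n+1)$-Kronecker structure of rank $2d-(n-3)(g-1)$ on $M^\circ_{d,g,n}$. Put
$$G(d,n)=\sum_{m\geq 1}\left(d-\binom{n+m-1}{m}\right)_+.$$

\begin{theorem}\label{main}
Let $d\geq n\geq 3$ and $g\geq 0$. If $M^\circ_{d,g,n}$ is nonempty, then
\begin{equation}\label{nec} g\leq G(d,n),\qquad 2d\geq (n-3)g+4,\end{equation}
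and $(d,g,n)$ is none of
\begin{equation}\label{six} (10,4,6),\ (11,4,7),\ (12,4,8),\ (14,4,9),\ (12,6,6),\ (14,6,7).\end{equation}
Conversely, these conditions imply that $M^\circ_{d,g,n}$ is nonempty, except possibly in the following finitely many cases:
\begin{itemize}
\item[1)] $n=5$, $d=g+2$ and $16\leq g\leq 22$;
\item[2)] $n=4$, $g<470$ and $5d<4g+20$.
\end{itemize}
\end{theorem}

Let $\sigma$ be the real structure on $\oP^3$ induced by the quaternionic structure $(z_0,z_1,z_2,z_3)\mapsto(-\bar z_1,\bar z_0,-\bar z_3,\bar z_2)$. The $\sigma$-invariant curves in $M^\circ_{d,g,3}$ form a real $4d$-manifold with a quaternionic $4$-Kronecker structure \cite{BP}.

\begin{theorem}\label{real}
Let $d\geq 3$ and $g\geq 0$. Then $M^\circ_{d,g,3}$ contains a $\sigma$-invariant curve if and only if $g\leq G(d,3)$ and $d+g$ is odd.
\end{theorem}

The necessity of \eqref{nec} is standard (cf.\ \cite{L2}). If $h^1(N_C(-1))=0$ and $H$ is a transverse hyperplane, then $C\mapsto C\cap H$ is a submersion. A nearby curve therefore has a general hyperplane section, whose Hilbert function is $\min\{d,\binom{n+m-1}{m}\}$. The first difference of the Hilbert function of the curve is at least this large, and summing over $m$ gives $g\leq G(d,n)$.

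Next, put $\kappa(C)=h^1(N_C(-1))$. The Riemann--Roch theorem gives
\begin{equation}\label{RR} h^0(N_C(-1))=2d-(n-3)(g-1)+\kappa(C).\end{equation}
Every $w\in W$ defines a \emph{constant} section of $N_C(-1)$. This section is nonzero if $w\neq0$, since the tangent lines of $C$ have no common point. Hence $h^0(N_C(-1))\geq n+1$, and
\begin{equation}\label{expected}\kappa(C)\geq \bigl((n-3)g+4-2d\bigr)_+ .\end{equation}
This proves the second inequality in \eqref{nec}.

\subsection{Nodal curves}
An \emph{immersed curve} $X$ is an unramified map from a connected nodal projective curve to $\oP^n$. Its normal sheaf $N_X$ is locally free, and \eqref{RR} remains valid. By Serre duality $\kappa(X)$ is the dimension of
$$\sR(X)=H^0(N_X^\ast(1)\otimes\omega_X)\subset V\otimes H^0(\omega_X).$$
An element $\xi\in\sR(X)$ is thus a differential with values in linear forms, which annihilates $T_p$ at every smooth point $p$. For $w\in W$ we write $\xi(w)\in H^0(\omega_X)$.

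If $X=C$ is smooth, this property characterises $\sR(C)$. It says that $\xi$, as a section of $\sO(1)\boxtimes K_C$ on $C\times C$, vanishes doubly along the diagonal. Hence
\begin{equation}\label{gauss}\sR(C)=\{\xi\in V\otimes H^0(K_C);\ \xi(\hat x)\in H^0(K_C(-2x))\text{ for all $x\in C$}\}.\end{equation}
This is the kernel of Wahl's Gaussian map \cite{Wa}.

Near a node with equations $uv=z_3=\dots=z_n=0$ we have
\begin{equation}\label{node}\xi=\Bigl(a\,d(uv)+\sum b_i\,dz_i\Bigr)\otimes\eta,\end{equation}
where $a,b_i\in\sO_X$, and $\eta$ equals $du/u$ on one branch and $-dv/v$ on the other. We read off two facts.
\begin{itemize}
\item[(N1)] The residue of $\xi$ at a node annihilates the tangent lines of both branches.
\item[(N2)] If $\xi$ vanishes on one branch, then it is regular on the other, and its value at the node annihilates both tangent lines.
\end{itemize}

We use the deformation theory of \cite{HH}. If $H^1(N_X)=0$, then the deformations of $X$ form a manifold with tangent space $H^0(N_X)$. A node $x$ is smoothed to first order by the sections with nonzero image under $N_X\to T^1_x\simeq\cx$. The next lemma is of a well-known kind (cf.\ \cite{Fl}).

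\begin{lemma}\label{smooth}
A nondegenerate immersed curve $X$ with $\kappa(X)=0$ deforms to a point of $M^\circ_{d,g,n}$. If $n=3$, the map is generically injective, and $\sigma$ lifts to $X$, then this point can be chosen $\sigma$-invariant.
\end{lemma}
\begin{proof}
We have $H^1(N_X)=0$, so the deformation space $B$ is smooth. A linear form vanishing at a node $x$, but on no component, embeds $N_X(-1)$ in $\ker(N_X\to T^1_x)$ with cokernel of finite length. This kernel has therefore no $H^1$, and the general $X_b$, $b\in B$, is smooth.

Similarly, if distinct points $x,y$ of a smooth $X_b$ have the same image, then $H^1(N_{X_b}(-x-y))=0$. The evaluation map from triples $(b,x,y)$ to $\oP^n\times\oP^n$ is then a submersion at this point. Such triples thus form a set of dimension $\dim B+2-n<\dim B$. Hence $X_b\in M^\circ_{d,g,n}$ for $b$ outside a proper analytic subset.

In the real case $X$ has no automorphisms, so $B$ inherits an antiholomorphic involution fixing $X$. Its fixed-point set lies in no proper analytic subset.
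\end{proof}

Suppose now that $X$ is obtained from a smooth, possibly disconnected, curve $D$ by attaching lines, each at one or two points. Then $N_X|_D$ is the sheaf of meromorphic sections of $N_D$ having at each node at most a simple pole, in the direction of the attached line \cite[Cor.\ 3.2]{HH}. The same holds with the roles of $D$ and the lines exchanged.

\begin{lemma}\label{lines}
Suppose that, for every node $x$, the subsheaf of $N_X|_D$ of sections without a pole at $x$ has vanishing $H^1$. Then $H^1(N_X)=0$, and $X$ has a one-parameter smoothing with smooth total space.
\end{lemma}
\begin{proof}
On each line $\ell$ the bundle $N_X|_\ell$ contains $\sO(1)^{n-1}$, so its twist by minus the nodes has no $H^1$. Hence $H^1(N_X)=H^1(N_X|_D)=0$, and $H^0(N_X)\to H^0(N_X|_D)$ is surjective. By assumption a general section of $N_X|_D$ has a pole at every node.
\end{proof}

\subsection{Raising the degree}
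Attaching a line to a curve at one point is a familiar device (cf.\ \cite{ALY,L1}). It imposes only one condition on $\sR$. We gain a second one by smoothing the node.

\begin{proposition}\label{raise}
Let $C$ be a smooth nondegenerate immersed curve of degree $d$ and genus $g$ with $H^1(N_C)=0$. Then there is a curve $C'$ with the same properties, of degree $d+1$ and genus $g$, such that
$$\kappa(C')\leq(\kappa(C)-2)_+.$$
If $C$ is nonspecial, so is $C'$.
\end{proposition}
\begin{proof}
We claim that, for general $w\in W$ and $p\in C$, the space
$$\sR'=\{\xi\in\sR(C);\ \xi(w)\in H^0(K_C(-2p))\}$$
has dimension $(\kappa(C)-2)_+$. This is clear if $\kappa(C)\leq1$. A general double point imposes two conditions on any space of differentials of dimension at least $2$. For $\kappa(C)\geq 2$ it therefore suffices to show that $\xi\mapsto\xi(w)$ has rank at least $2$ for some $w$. If not, these maps form a linear space of maps of rank at most $1$ whose kernels intersect in zero. They then have a common image $\cx\omega$, so every $\xi$ is of the form $s\otimes\omega$ with $s\in V$. By \eqref{gauss} the form $s$ vanishes on $C$, contradicting nondegeneracy.

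Attach to $C$ at $p$ the line $\ell$ through $p$ and $[w]$. Lemma \ref{lines} gives a smoothing $\{C_t\}$ of $C\cup\ell$ with smooth total space $\mathcal X$ and $H^1(N_{C_t})=0$. Contracting the $(-1)$-curve $\ell$ yields a smooth family $\mathcal C$ with central fibre $C$. The spaces $V\otimes H^0(K_{C_t})$ thus form a vector bundle with fibre $V\otimes H^0(K_C)$ at $t=0$. Choose $t_i\to0$ such that the subspaces $\sR(C_{t_i})$ converge to a subspace $\sR_0$ of this fibre.

Let $\xi=\lim\xi_i\in\sR_0$. Applying \eqref{gauss} to points of $C_{t_i}$ which converge to points of $C\setminus\{p\}$ shows that $\xi\in\sR(C)$. Now take $x_i\in C_{t_i}$ converging in $\mathcal X$ to $[w]\in\ell$, with $\hat x_i\to w$. In $\mathcal C$ these points converge to $p$. Since $\xi_i(\hat x_i)$ vanishes doubly at $x_i$, the limit $\xi(w)$ vanishes doubly at $p$. Hence $\sR_0\subset\sR'$, and we take $C'=C_{t_i}$ for large $i$. The last assertion follows from $H^1(\sO_{C\cup\ell}(1))=H^1(\sO_C(1))$.
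\end{proof}

In particular, if $M^\circ_{d,g,n}$ is nonempty, then so is $M^\circ_{d+1,g,n}$.

\section{Curves in $\oP^3$}

\subsection{Stick figures}
Let $x_1,x_2,\dots,y_1,y_2,\dots$ be linear forms on $\oP^3$, any four of them independent, and let $\ell_{ij}=\{x_i=y_j=0\}$. Two such lines meet precisely when they lie in the same row or in the same column. For $s\geq 2$ let $X_s$ be the union of the $\ell_{ij}$ with $i+j\leq s+1$. This is a classical stick figure (cf.\ \cite{Fl}), of degree and genus
$$d_s=\binom{s+1}{2},\qquad g_s=2\binom{s+1}{3}-d_s+1.$$
We have $g_2=0$ and $g_{s+1}-g_s=s^2-1$. The function $G(d,3)$ increases by $s-1$ at each step from $d_s$ to $d_{s+1}$. Therefore
\begin{equation}\label{G3} G(d_s+e,3)=g_s+e(s-1)\qquad(0\leq e\leq s+1).\end{equation}

An \emph{enlargement} of $X_s$ is an immersed curve obtained as follows. Choose some further lines $\ell_{ij}$ with $i,j\leq s+1$, no two in the same row or column. Glue each of them to $X_s$ at a nonempty subset of its $2s+2-i-j$ points of intersection with $X_s$.

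\begin{lemma}\label{grid} Every enlargement $X$ of $X_s$ has $\kappa(X)=0$.
\end{lemma}
\begin{proof}
On $\ell_{ij}$ an element of $\sR(X)$ has the form $x_i\otimes\alpha_{ij}+y_j\otimes\beta_{ij}$. By (N1), $\beta_{ij}$ has poles only at nodes shared with lines of the same column, and the residues on the two branches are opposite. For fixed $j$, the $\beta_{ij}$ thus form a section of the dualising sheaf of the plane curve formed by column $j$. This curve has degree at most $s+2-j$, so the section is given by a form $B_j$ of degree at most $s-1-j$ on the plane $y_j=0$. In particular $B_j=0$ for $j\geq s$.

Suppose that $B_{j'}=0$ for all $j'>j$. At a node $\ell_{ij}\cap\ell_{ij'}$, formula \eqref{node} with $u=y_j$, $v=y_{j'}$, $z_3=x_i$ shows that $\beta_{ij}$ and $\beta_{ij'}$ both vanish precisely when $a$ does. Hence, for $j'=j+1,\dots,s$, the form $B_j$ vanishes at $s+1-j'$ points of the line $y_j=y_{j'}=0$. None of these points lies on another such line. The first line contains $s-j>\deg B_j$ zeros, so it divides $B_j$. The quotient has $s-j-1$ zeros on the second line, and so on. Thus $B_j=0$.

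By descending induction all $\beta_{ij}$ vanish, and by symmetry so do all $\alpha_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=3$]
Let $g\leq G(d,3)$ and choose $s\geq2$ with $g_s\leq g<g_{s+1}$. By \eqref{G3}, the numbers $e=d-d_s$ and $\gamma=g-g_s$ satisfy
\begin{equation}\label{egamma} e\geq0,\qquad 0\leq\gamma\leq e(s-1),\qquad \gamma<(s+1)(s-1).\end{equation}
There are $s+1$ lines $\ell_{ij}$ with $i+j=s+2$. Each can be glued so as to raise the genus by any number from $0$ to $s-1$. Using $\min(e,s+1)$ of them, we get an enlargement of genus $g$ and degree at most $d$. Now apply Lemmas \ref{grid} and \ref{smooth}, and then Proposition \ref{raise}.
\end{proof}

\subsection{Real curves}
\begin{proof}[Proof of Theorem \ref{real}]
If $C$ is $\sigma$-invariant, then $H^0(\sO_C(m))$ is a quaternionic vector space for odd $m$. Hence $md+1-g$ is even for large odd $m$, so $d+g$ is odd.

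For the converse, we first describe two operations on a $\sigma$-invariant curve $C\in M^\circ_{d,g,3}$. We can attach a conjugate pair of lines, each at one point; this adds $(2,0)$ to $(d,g)$. We can also attach the line through $p$ and $\sigma(p)$ at these two points; this adds $(1,1)$. The pairs $(p,\sigma(p))$ are Zariski dense in $C\times C$, so we may assume that $T_p+T_{\sigma(p)}=W$. In both cases an element of $\sR$ has no residues on the new lines, by the residue theorem and by (N1) respectively. It therefore vanishes on them, and by (N2) it restricts to an element of $\sR(C)=0$. Lemma \ref{smooth} then gives a smooth $\sigma$-invariant curve with $\kappa=0$.

Now choose the $x_i$ general and put $y_i=\overline{x_i\circ\sigma}$. Any four of these forms are independent, by Zariski density, and $\sigma(\ell_{ij})=\ell_{ji}$. Define $s,e,\gamma$ as in \eqref{egamma}. Since $d_s+g_s$ is odd, $e\equiv\gamma\pmod 2$.

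Suppose that $e\leq s+1$. A conjugate pair of lines with $i+j=s+2$ can be glued symmetrically so as to raise the genus by any even number from $0$ to $2(s-1)$. If $e$ is odd, we also use the invariant line $\ell_{hh}$, $h=\lfloor(s+3)/2\rfloor$, which can raise the genus by any odd number between $1$ and $s-1$. There remain $\lfloor s/2\rfloor\geq(e-1)/2$ conjugate pairs which avoid row and column $h$. Hence there is a $\sigma$-invariant enlargement of degree $d$ and genus $g$, and Lemmas \ref{grid} and \ref{smooth} apply.

Suppose that $e>s+1$. If $\gamma=0$, we smooth $X_s$ and repeat the first operation. Otherwise let $\gamma'\in\{\gamma,\gamma-1\}$ have the parity of $s+1$. The previous case gives a curve of degree $d_s+s+1$ and genus $g_s+\gamma'$. We apply the second operation $\gamma-\gamma'$ times, and then the first one until the degree is $d$.
\end{proof}

\section{Nonspecial curves}

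The smooth nondegenerate curves in $\oP^n$ with $H^1(\sO_C(1))=0$ and given $d\geq g+n$ form an irreducible family, and they satisfy $H^1(N_C)=0$. The general one is given by a general curve $C$, a general line bundle $L$ of degree $d$, and a general subspace $V\subset H^0(L)$.

\begin{theorem}\label{nonspecial}
The general nonspecial curve of degree $d\geq g+n$ in $\oP^n$ satisfies
$$h^1(N_C(-1))=\bigl((n-3)g+4-2d\bigr)_+,$$
except in the following ten cases, where the left-hand side is larger:
\begin{align*}
g=4:&\quad (d,n)=(10,6),\ (11,7),\ (12,8),\ (13,9),\ (14,9),\ (14,10);\\
g=6:&\quad (d,n)=(12,6),\ (13,7),\ (14,7),\ (14,8).
\end{align*}
\end{theorem}
\begin{proof}
By \eqref{expected} and Proposition \ref{raise}, equality in degree $d$ implies equality in all higher degrees. If $g\leq2$, then $\sR(C)=0$ by \eqref{gauss}, because $H^0(K_C(-2x))=0$ for general $x$.

Let $g\geq3$, let $N_K$ be the normal bundle of the canonical model of $C$, and put $E=N_K^\ast\otimes K_C$. The fibre of $E$ at $x$ is $H^0(K_C(-2x))$, so \eqref{gauss} becomes
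\begin{equation}\label{swap}\sR(C)=H^0(E\otimes L)\cap\bigl(V\otimes H^0(K_C)\bigr)\subset H^0(L)\otimes H^0(K_C).\end{equation}
Write $r(d)=h^0(E\otimes L)=h^1(N_K\otimes L^{-1})$. For $d=g+n$ we have $\kappa(C)=r(d)$ and
$$\chi(E\otimes L)=(g-2)d-(g-1)(g+4)=(n-3)g+4-2d.$$
For a general curve of genus $g\neq4,6$ and a general effective divisor $D$ of any degree, either $H^0(N_K(-D))$ or $H^1(N_K(-D))$ vanishes \cite[Thm.\ 1.4]{LV}. Since $d\geq g$, we may take $L=\sO(D)$. This gives equality for $d=g+n$, and proves the theorem for $g\neq 4,6$.

\emph{Genus $4$.} The canonical curve is the intersection of a smooth quadric and a cubic. Hence $E=K_C^{-1}\oplus K_C^{-2}$ and $r(d)=(d-9)_++(d-15)_+$. Let $E_1=K_C^{-1}$; its fibres are spanned by the equations of the tangent planes of the quadric.

\emph{Genus $6$.} The canonical curve is a quadric section of a quintic del Pezzo surface $S$. In turn, $S$ is a divisor of bidegree $(1,2)$ on the Segre threefold $\Sigma=\oP^1\times\oP^2$, and the two projections have degrees $4$ and $6$ on $C$. The conormal bundles of $\Sigma$ and $S$ give a filtration $E_1\subset E_2\subset E$ with
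$$E_1=\bigl(\sO(-1)\boxtimes\Omega_{\oP^2}(1)\bigr)|_C,\qquad \deg E_2/E_1=-6,\qquad\deg E/E_2=-10.$$
After tensoring with $L$, the three graded pieces have Euler characteristics $2d-24$, $d-11$ and $d-15$.

The bundle $T_{\oP^2}(-1)|_C$ has degree $6$. Each of its quotient line bundles is nontrivial and globally generated, and so has degree at least $4$, the gonality of $C$. Thus $E_1$ is stable. By Raynaud \cite{Ra}, a semistable rank $2$ bundle with $\chi=0$ has no cohomology after a general twist of degree $0$. Hence $E_1\otimes L$ has no cohomology for $d=12$. Consequently $H^0(E_1\otimes L)=0$ for $d\leq12$, and $H^1(E_1\otimes L)=0$ for $d\geq12$. The filtration now gives $r(d)=(3d-35)_++(d-15)_+$.

\emph{Conclusion for $g=4,6$.} For $d=g+n$ these formulae give the asserted equality, unless $g=4$, $6\leq n\leq10$, or $g=6$, $6\leq n\leq 8$. For $d=g+n+1$ the space $V$ is the kernel of a functional $\lambda$ on $H^0(L)$. By \eqref{swap}, $\kappa(C)\geq r(d)-g$, with equality if $\lambda$ maps $H^0(E\otimes L)$ onto $H^0(K_C)$.

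We claim that this surjectivity holds for general $\lambda$ if $g=4$, $d\geq13$, or $g=6$, $d\geq15$. It suffices to check it when $\lambda$ is a sum of evaluations at $m$ general points $x_i$, where $m=4$ or $m=3$ respectively. In both cases $H^1(E_1\otimes L(-\sum x_i))=0$, so the image contains the fibres of $E_1$ at all $x_i$. For $g=4$ these are four independent linear forms. For $g=6$ they are the spaces $a_i^\perp\otimes b_i^\perp$, where $x_i=(a_i,b_i)\in\Sigma$. They span $H^0(K_C)$, because the $a_i$ are distinct and the $b_i$ are not collinear. This proves the claim.

Together with Proposition \ref{raise}, we obtain the following values of $\kappa(C)$. Those exceeding the bound \eqref{expected} are starred.
$$\begin{array}{c|ccccc|ccc}
g&4&4&4&4&4&6&6&6\\
n&6&7&8&9&10&6&7&8\\ \hline
d=g+n&1^\ast&2^\ast&3^\ast&4^\ast&5^\ast&1^\ast&4^\ast&7^\ast\\
d=g+n+1&0&0&0&1^\ast&2&0&(1\text{ or }2)^\ast&4\\
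d=g+n+2&0&0&0&0&0&0&0&2
\end{array}$$
The starred entries are the ten exceptions.
\end{proof}

\begin{remark}
If $2d\leq(n-3)g+4$, then outside the ten cases all sections of $N_C(-1)$ are constant. The multiplication map of \cite{BP} is then just the infinitesimal action of $PGL(W)$. For $n+1\geq g\geq10$ and $d\geq2g-1$ this half of Theorem \ref{nonspecial} is \cite[Prop.\ 7]{CIK}. It is deduced there from a maximal rank theorem of Ballico for restricted Gaussian maps, which we know only through that paper.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main} for $n\geq6$]
Assume \eqref{nec}. If $g\geq d-n+1$, the second inequality gives $(n-5)d\leq(n-5)(n+1)+4$. Then $d\leq n+5\leq\binom{n+1}{2}$, so that $G(d,n)=d-n<g$, a contradiction. Hence $d\geq g+n$, and Theorem \ref{nonspecial} applies. Its exceptions which satisfy \eqref{nec} are the six triples \eqref{six}. For these $d>2g-2$, so every curve is nonspecial, and semicontinuity shows that $M^\circ_{d,g,n}$ is empty.
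\end{proof}

\section{Curves in $\oP^4$ and $\oP^5$}

Here special curves are needed. To reach the bound $2d\geq(n-3)g+4$ with Proposition \ref{raise}, we look for curves on which $N(-1)$ has only constant sections.

\subsection{Two curves joined by lines}
Let $D_1,D_2$ be smooth immersed curves of genera $g_i\geq2$. Assume that they span subspaces $\oP(W_i)$ of codimension $c$, that $W_1+W_2=W$, and that $H^1(N_{D_i/\oP(W_i)})=0$. We shall take $(n,c)=(4,1)$ or $(5,3)$; in both cases general tangent lines of $D_1$ and $D_2$ are skew.

Choose $k\geq1$ general pairs $(p_j,q_j)\in D_1\times D_2$ and join each pair by a line $\ell_j$. The resulting immersed curve $X$ has degree $\deg D_1+\deg D_2+k$ and genus $g=g_1+g_2+k-1$.

A section of $N_X(-1)$ restricts to meromorphic sections $\phi_i$ of $N_{D_i}(-1)$. Near $p_j$, the section $\phi_1$ is the sum of a regular part and a multiple of $\hat q_j/u$, where $u$ is a local coordinate. We write $\phi_1(p_j)$ for the value of the regular part, and define $\phi_2(q_j)$ in the same way.

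\begin{lemma}\label{join}
\begin{itemize}
\item[(i)] $H^0(N_X(-1))$ is the space of such pairs $(\phi_1,\phi_2)$ which satisfy
\begin{equation}\label{glue}\phi_1(p_j)-\phi_2(q_j)\in T_{p_j}+T_{q_j},\qquad j=1,\dots,k.\end{equation}
\item[(ii)] If $k\leq cg_i$, then $\phi_i$ has no poles.
\item[(iii)] If $k>c(g_i-2)$ for $i=1,2$, and $h^0(N_X(-1))=n+1$, then $M^\circ_{d,g,n}$ is nonempty for all $d$ with $2d\geq(n-3)g+4$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The bundle $N_X(-1)|_{\ell_j}$ arises from a trivial bundle by allowing poles in two independent directions. It is therefore $\sO(1)^2\oplus\sO^{n-3}$, with trivial quotient $W/(T_{p_j}+T_{q_j})\otimes\sO$. Values at $p_j$ and $q_j$ extend to a section, necessarily unique, precisely when their images in this quotient agree.

To compute these images, let $\rho\in V$ annihilate $T_{p_j}+T_{q_j}$. Take for $u$ an affine function vanishing on $\ell_j$. Near $p_j$ the curve $X$ satisfies an equation $\rho-h(u)=0$ with $h=O(u^2)$. Its differential equals $d\rho$ along $\ell_j$, and its pairing with $\phi_1$ takes the value $\rho(\phi_1(p_j))$ at $p_j$. The same holds at $q_j$.

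(ii) Project $\phi_1$ to a function with values in $W/W_1$. By the residue theorem its polar parts give a linear relation among the images of the $(p_j,q_j)$ in $H^0(K_{D_1})^\ast\otimes W/W_1$. The image of $D_1\times D_2$ spans this space of dimension $cg_1$, so the relation is trivial.

(iii) We have $H^1(N_{D_1})^\ast=W_1^\perp\otimes H^0(K_{D_1}(-1))$, of dimension at most $c(g_1-2)<k$. Allowing a pole at $p_j$ cuts out the elements vanishing at $(p_j,q_j)$, so any $k-1$ of the poles kill this space. The same holds for $D_2$. By Lemma \ref{lines}, $X$ deforms to a smooth curve $C$ with $H^1(N_C)=0$. By semicontinuity $h^0(N_C(-1))=n+1$, so \eqref{RR} gives $\kappa(C)=(n-3)g+4-2\deg C$. In particular $\deg C\leq d$. Now apply Proposition \ref{raise} $d-\deg C$ times, and then Lemma \ref{smooth}.
\end{proof}

\subsection{Curves in $\oP^4$}
\begin{lemma}\label{dual}
Let $D_1,D_2\subset\oP^4$ be general translates under $PGL(W)$ of smooth connected curves spanning hyperplanes. Suppose that $\phi_i\in H^0(N_{D_i}(-1))$ satisfy $\phi_1(p)-\phi_2(q)\in T_p+T_q$ for general $(p,q)\in D_1\times D_2$. Then $\phi_1$ and $\phi_2$ are given by the same constant $w\in W$.
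\end{lemma}
\begin{proof}
Let $D_i^\vee\subset\oP(V)$ be the dual hypersurface. By biduality, outside a closed subset $B_i\subset D_i^\vee$ of dimension at most $2$, a hyperplane $h\in D_i^\vee$ is tangent at a single point $p$, which depends regularly on $h$. Then $F_i(h)=h(\phi_i(p))$ is a section of $\sO(1)$ on $D_i^\vee\setminus B_i$.

By Kleiman's transversality theorem, $Z=D_1^\vee\cap D_2^\vee$ is a reduced surface, $\dim Z\cap B_i\leq1$, and $B_1\cap B_2$ is finite. Moreover, only finitely many pairs of tangent lines meet, and each such pair spans a plane. The hyperplanes $T_p+T_q$ with $(p,q)$ general are therefore dense in $Z$. By assumption $F_1=F_2$ at these points, so the $F_i$ glue to a section of $\sO_Z(1)$ outside a finite set. Since $Z$ is a complete intersection surface, this section extends to $Z$ and is given by some $w\in W$.

Thus $\phi_1(p)-w\in T_p+T_q$ for general $(p,q)$. The projection of $D_2$ from $T_p$ is a plane curve other than a line, so its tangent lines have no common point. Varying $q$ gives $\phi_1(p)-w\in T_p$. The same argument applies to $\phi_2$.
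\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=4$]
If $5d\geq4g+20$, Larson \cite{L1} proves that the general Brill--Noether curve has $h^1(N_C(-1))=0$, unless $(d,g)$ is $(8,5)$, $(9,6)$ or $(10,7)$. These three pairs violate $g\leq G(d,4)$.

Let $g\geq470$. Write $g=g_1+g_2+k-1$ with $g_i\in\{k,k+1\}$ and $k\geq157$, and put $e=\lfloor(k+3)/4\rfloor\geq40$. Then
$$g_i\leq4e+1\leq7e-119\leq G(e,3).$$
By the case $n=3$ there are curves $D_i\in M^\circ_{e,g_i,3}$. We place them in general position in $\oP^4$ and join them by $k$ lines.

By Lemma \ref{join}(ii), the sections of $N_X(-1)$ lie in $H^0(N_{D_1}(-1))\oplus H^0(N_{D_2}(-1))$, which has dimension $4e+2$. By Lemma \ref{dual}, each successive condition \eqref{glue} lowers the dimension until only the constants remain. Since $k\geq4e-3$, we get $h^0(N_X(-1))=5$, and Lemma \ref{join}(iii) applies.
\end{proof}

\subsection{Curves in $\oP^5$}
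Let $W=W_1\oplus W_2$, and let $D_i$ be the normalisation of a nodal plane curve of degree $d_i$ in $\oP(W_i)$. The twisted normal bundle of $D_i$ in its plane is $K_{D_i}(2)$, which has $m_i=2d_i+g_i-1$ independent sections.

Write $\phi_1=\psi_1+v_1$ and $\phi_2=\psi_2+v_2$. Here $\psi_i\in H^0(K_{D_i}(2))$, and $v_1$, $v_2$ are meromorphic functions with values in $W_2$, $W_1$ respectively. The conditions \eqref{glue} split into the system
$$\psi_1(p_j)\equiv v_2(q_j)\pmod{T_{p_j}},\qquad j=1,\dots,k,$$
and the corresponding system for $(\psi_2,v_1)$. Let $s_1(k)$ and $s_2(k)$ be the dimensions of their solution spaces, so that $h^0(N_X(-1))=s_1(k)+s_2(k)$. We claim that
\begin{equation}\label{s} s_1(k)=3+(m_1-k)_+\ \text{ if $k\leq3g_2$},\qquad s_1(k+1)\leq\max\{4,s_1(k)\},\end{equation}
and similarly for $s_2$.

Indeed, if $k\leq3g_2$, then $v_2$ is constant by Lemma \ref{join}(ii), and $\psi_1-v_2$ is an arbitrary section vanishing at the $p_j$. For the inequality, observe that a new line allows one new pole, which adds at most one dimension. It also imposes one new condition, which is nontrivial on the old solutions if $s_1(k)>3$. For if $\psi_1(p)\equiv v_2(q)$ for all $p,q$, then $v_2(q)-v_2(q')$ lies in every $T_p$. Hence $v_2$ is constant and $\psi_1=v_2$.

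One case needs a different construction.

\begin{lemma}\label{1612} $M^\circ_{16,12,5}$ is nonempty.
\end{lemma}
\begin{proof}
Write $W=A\oplus\cx^2$, and let $D\subset\oP(A)$ be a canonical curve of genus $4$ on a smooth quadric with bilinear form $Q$. Choose general points $p_j=[a_j]\in D$ and general $t_j,\lambda_j\in\cx$, $j=1,\dots,9$. Let $Y$ be the rational curve
$$t\mapsto[u(t),1,t],\qquad u(t)=\sum_j\frac{\lambda_ja_j}{t-t_j}.$$
It has degree $10$ and passes through the $p_j$. Gluing at these points gives an immersed curve $X=D\cup Y$ of degree $16$ and genus $12$. We shall show that $\sR(X)=0$.

Let $S$ be the skew-symmetric $9\times9$ matrix with $S_{ji}=Q(a_j,a_i)/(t_j-t_i)$ for $i\neq j$. If we put $t_{2i}=t_{2i-1}+\epsilon$ for $i=1,\dots,4$, then, as $\epsilon\to0$, the matrix $\epsilon S$ tends to a matrix of rank $8$ whose kernel is the last coordinate axis. Hence, for general $t_j$, the kernel of $S$ is spanned by a vector $c^0$ with $\sum c^0_ja_j\neq0$.

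Let $\xi\in\sR(X)$, let $\xi'$ be its restriction to $A$, and put $\Gamma=\sum p_j$. On $D$, $\xi'$ is a section of
$$N^\ast_{D/\oP(A)}(1)\otimes K_D(\Gamma)=\sO(\Gamma)\oplus K_D^{-1}(\Gamma).$$
The second summand is a general line bundle of degree $3$ and has no sections. Thus $\xi'=h\,dQ$ with $h\in H^0(\sO(\Gamma))$. Its residues are $c_jQ(a_j,\cdot)$ for some $c\in\cx^9$, and the residue theorem gives $\sum c_ja_j=0$.

On $Y$ we then have $\xi'=-\sum_i c_iQ(a_i,\cdot)\,dt/(t-t_i)$. Since $\xi$ annihilates $(u'(t),0,1)$, the differential $\xi'(u')$ has at most simple poles. The coefficient of $(t-t_j)^{-2}$ in it is $\lambda_j(Sc)_j$. Hence $Sc=0$, and $\sum c_ja_j=0$ forces $c=0$. So $h$ is constant and $\xi'|_Y=0$. The remaining part of $\xi|_Y$ annihilates $(1,t)$ and $(0,1)$, so $\xi|_Y=0$.

By (N2), $\xi|_D$ is regular. Its components along $\cx^2$ are given by linear forms $l_0,l_1\in A^\ast=H^0(K_D)$. At $p_j$ it annihilates the vector $\bigl(\sum_{i\neq j}\lambda_ia_i/(t_j-t_i),1,t_j\bigr)$, which lies on the tangent line of $Y$. After absorbing a nonzero constant into $h$, this reads
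$$h\,(S\lambda)_j+l_0(a_j)+t_jl_1(a_j)=0,\qquad j=1,\dots,9.$$
By generality, $(l_0,l_1)\mapsto(l_0(a_j)+t_jl_1(a_j))_j$ is injective. Its $8$-dimensional image differs from the image $(c^0)^\perp$ of $S$, because $\sum c^0_ja_j\neq0$. It therefore does not contain $S\lambda$ for general $\lambda$. Hence $h=l_0=l_1=0$, and Lemma \ref{smooth} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=5$]
The conditions \eqref{nec} are equivalent to $d\geq g+5$ for $g\leq11$, to $d\geq16,17,17,18$ for $g=12,13,14,15$, and to $d\geq g+2$ for $g\geq16$. Theorem \ref{nonspecial} covers $g\leq11$, and Lemma \ref{1612} covers $g=12$. Note that $\chi(N_X(-1))=2(d-g+1)$.

For $(d,g)=(17,13)$, take $d_1=d_2=4$, $g_1=3$, $g_2=2$ and $k=9$. By \eqref{s}, $s_1(9)\leq s_1(6)=7$ and $s_2(9)=3$. Thus $h^0(N_X(-1))\leq10=\chi(N_X(-1))$, and $\kappa(X)=0$.

For $g\geq14$ and $d=g+3$, take two smooth quartics and $k=g-5\geq9$. By \eqref{s}, $s_i(k)\leq s_i(9)=4$. Thus $h^0(N_X(-1))\leq8=\chi(N_X(-1))$, and again $\kappa(X)=0$. Lemma \ref{smooth} and Proposition \ref{raise} now give all cases except $d=g+2$.

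Finally let $g\geq23$, and write $g=5e+b$ with $e\geq5$ and $|b|\leq2$. Take $d_1=d_2=e$, and choose $g_1,g_2,k$ as follows:
$$\begin{array}{c|ccccc}
b&-2&-1&0&1&2\\ \hline
g_1&e&e&e&e+1&e+1\\
g_2&e&e&e+1&e+1&e+1\\
k&3e-1&3e&3e&3e&3e+1
\end{array}$$
Nodal plane curves of these genera exist, since $e+1\leq\binom{e-1}{2}$. In every column $m_i\leq k\leq3g_i$ and $k>3(g_i-2)$ for $i=1,2$. By \eqref{s}, $h^0(N_X(-1))=6$, and Lemma \ref{join}(iii) completes the proof.
\end{proof}

\begin{remark}
We do not know whether cases 1) and 2) of Theorem \ref{main} contain further exceptions. The bound $470$ comes from our construction, and we do not claim that it is significant. Nor have we considered the stronger condition $H^\ast(N_C(-2))=0$ on space curves, which is the one needed for the pseudo-hyperk\"ahler metrics of \cite{Bi}.
\end{remark}

\end{document}
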